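\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Nonexistence of shortest opaque sets]{Nonexistence of shortest opaque sets for a union of two segments in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is opaque for a planar set $K$ if it meets every line that meets $K$. It is shown that a compact set need not have an opaque set of least length. The counterexamples are unions of two disjoint segments, they form an open family among such unions, and the competitors are arbitrary sets, measured by their Hausdorff length. The infimum is computed, and the least length achievable with $m$ connected components is shown to exceed it by an amount of exact order $m^{-2}$. All minimizing sequences develop a Venetian blind microstructure and converge to the same nonrectifiable varifold. The proof combines two calibrations with a covering inequality for transversal families of strips. The existence question for convex $K$ remains open.
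\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the existence of solutions to the \emph{opaque set problem}. A set $B\subset\R^2$ is \emph{opaque} for $K\subset\R^2$, or is a \emph{barrier} for $K$, if every straight line that meets $K$ also meets $B$. The problem asks for a barrier of least length. Barriers were introduced by Mazurkiewicz \cite{Maz} in 1916, and their length was first minimized by Bagemihl \cite{Bag}. We refer to \cite{DJP,FM,Kaw} for the history of the problem, which is also known as the \emph{beam detector problem}.

Most of the literature deals with estimates of the infimum for convex $K$. Half the perimeter is a lower bound by the argument of Jones \cite{Jon}. Kawamura, Moriyama, Otachi, and Pach \cite{KMOP} improved this bound for every convex body other than a triangle, Izumi \cite{Izu} did so for the equilateral triangle, and Kiderlen and Pausinger \cite{KP} gave explicit improvements for the square and the disc. The best known barriers for the square and the disc are disconnected \cite{FM,Kaw}.

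Disconnected competitors are also what makes existence difficult, since length is not lower semicontinuous along them. Faber and Mycielski \cite{FM} showed that a shortest barrier exists among closed sets with at most $m$ connected components, a class in which Go\l\k{a}b's semicontinuity theorem is available (see also \cite{FMP,Kaw}). Whether the infimum is attained without this restriction has remained open; see \cite[Section 1]{KP} for a recent statement of the question for convex sets. For convex polygons, Provan, Brazil, Thomas, and Weng \cite{PBTW} conjecture that a finite union of segments is optimal. In the opposite direction, Brakke \cite{Bra} suggested that solutions of the three-dimensional problem may have to be sought among varifolds. To our knowledge, no compact planar set was known to lack a shortest barrier.

We prove that existence fails for compact sets, and that it fails already for
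\begin{equation}\label{eq:example}
K=M\cup\Gamma,\qquad M:=[-1,1]\times\{0\},\qquad \Gamma:=[-a,a]\times\{h\},
\end{equation}
where $h\in(0,1)$ is arbitrary and $a>0$ is small. More precisely, we determine a number $\ell>0$ such that every barrier for $K$ is strictly longer than $2+\ell$, while the best barriers with $m$ components exceed $2+\ell$ by an amount comparable to $m^{-2}$. We also identify the limit of all minimizing sequences. The same holds for an open family of pairs of segments (Theorem \ref{thm:main}). Our sets have two components. A connected set has the same barriers as its convex hull, and we do not settle that case.

The mechanism is best seen in projective coordinates $(U,V)$ whose level sets are the lines through the two endpoints of $M$. In these coordinates the lines that miss $M$ are exactly the lines of negative slope, and $\Gamma$ is a decreasing segment. Join the endpoints of $\Gamma$ by a decreasing curve, cover the curve by a chain of small coordinate rectangles, and keep only the \emph{increasing} diagonal of each rectangle. Together with $M$, these diagonals form a barrier. It is a Venetian blind, of the kind familiar from the theory of projections \cite{Fal}. Now each point of a barrier pairs a value of $U$ with a value of $V$. The cheapest pairing turns out to be decreasing, whereas every piece of curve that blocks lines efficiently produces an increasing pairing. Finer and finer blinds reconcile the two requirements in the limit, but no set satisfies both.

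To prove that nothing is better than these blinds we use measures on the space of lines as calibrations, as in the proof of the half-perimeter bound. The measure for $M$ is a modification of the Crofton measure that does not charge the lines passing near $\Gamma$. The measure for $\Gamma$ is carried by the two pencils through the endpoints of $M$, and its densities play the role of derivatives of Kantorovich potentials in optimal transport \cite{San}. The main difficulty is that the second measure cannot be used directly, because a single point blocks an entire pencil. Spreading it over nearby lines produces an error, and any fixed error is fatal for a nonexistence proof. We therefore spread it in a way that depends on the competitor. This is done in Lemma \ref{lem:cover}, and it yields an error that is \emph{linear} in the length of the misplaced part of the competitor, with a small constant. The slack in the first calibration then absorbs the error.

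Section \ref{sec:notation} collects notation and classical facts, and Section \ref{sec:setting} contains the setting and the main results. The two calibrations are constructed in Section \ref{sec:calibrations}. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{thm:main} is deduced from them in Section \ref{sec:nonexistence}.

\section{Notation}\label{sec:notation}

The letters $c$ and $C$ denote positive constants that may change from line to line. We write $|E|$ for the Lebesgue measure of a subset $E$ of $\R$ or $\R^2$.

\subsection*{Plane geometry}
Points are written $z=(x,y)$ and unit vectors $\tau=(\tau_1,\tau_2)$. We set $\mathbf e_1:=(1,0)$ and $a\wedge b:=a_1b_2-a_2b_1$, and we denote by $\mathbb P^1$ the set of unit vectors modulo sign. The nonhorizontal lines are
\[
L_{\xi,r}:=\{(x,y):\ x+ry=\xi\},\qquad \xi,r\in\R,
\]
and the expression ``almost every line'' refers to the measure $d\xi\,dr$.

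\subsection*{Geometric measure theory}
Length means the one-dimensional Hausdorff outer measure $\Hs$. We use the following classical facts.
\begin{itemize}
\item[(G1)] Every set $B\subset\R^2$ of finite length is contained in a disjoint union $R\cup N$ of Borel sets such that $\Hs(R)+\Hs(N)=\Hs(B)$, $R$ is countably rectifiable, and almost every line misses $N$. This follows from Borel regularity and from Besicovitch's decomposition and projection theorems \cite[Theorems 15.6 and 18.1]{Mat}.
\item[(G2)] The set $R$ has an approximate unit tangent $\tau$, defined up to sign, at $\Hs$-a.e.\ point. It agrees with the tangent of any given $C^1$ curve at $\Hs$-a.e.\ common point \cite[Section 2.11]{AFP}.
\item[(G3)] If $f$ is a real $C^1$ function on a neighborhood of a Borel set $A\subset R$ and $\varphi\ge0$ is Borel, then the area formula \cite[Theorem 2.91]{AFP} gives
\[
\int_\R\varphi(t)\,\#\bigl(A\cap f^{-1}(t)\bigr)\,dt=\int_A\varphi(f)\,|\nabla f\cdot\tau|\,d\Hs .
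\]
\end{itemize}
A \emph{varifold} is a finite measure on $\R^2\times\mathbb P^1$. The varifold $\mathcal V_B$ of a set $B$ as in (G1) is the image of the restriction of $\Hs$ to $R$ under $z\mapsto(z,\tau(z))$.

\subsection*{Functions of one variable}
We write $f_+:=\max\{f,0\}$, and $\Var f$ for the pointwise variation of $f$. Derivatives of monotone functions are pointwise derivatives, which exist almost everywhere. If $f$ is defined on $[t_0,t_1]$ and $0<h<t_1-t_0$, then
\begin{equation}\label{eq:var}
\int_{t_0+h}^{t_1}|f(t)-f(t-h)|\,dt\le h\Var f .
\end{equation}

\section{Mathematical setting and main results}\label{sec:setting}

\subsection{The barrier problem}

\begin{definition}
For a compact set $K\subset\R^2$, let $b(K)$ be the infimum of $\Hs(B)$ over all barriers $B$ for $K$. Let $b_m(K)$ be the infimum over the barriers with at most $m$ connected components.
\end{definition}

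No regularity or location is imposed on $B$. From now on $M:=[-1,1]\times\{0\}$, and on the upper half-plane we use the coordinates
\[
U:=\frac{1+x}{y},\qquad V:=\frac{1-x}{y}.
\]
The map $(U,V)$ is projective. It is a diffeomorphism of $\{y>0\}$ onto $\{U+V>0\}$, and it maps segments to segments. We have $U+V=2/y$ and
\begin{equation}\label{eq:grad}
\nabla U=\frac{(1,-U)}{y},\qquad \nabla V=\frac{(-1,-V)}{y},\qquad \nabla U\cdot\nabla V=\frac{1-x^2-y^2}{y^4}.
\end{equation}
Gradients, angles, and lengths are always Euclidean and refer to the variables $(x,y)$.

\begin{lemma}\label{lem:lines}
The lines that miss $M$ are exactly the zero sets of the functions
\[
(1-s)(1+x)+s(1-x)-ty,\qquad s\in(0,1),\ t\in\R .
\]
In the upper half-plane they are given by $(1-s)U+sV=t$.
\end{lemma}

\begin{proof}
The zero set of an affine function $f$ misses $M$ if and only if $f(1,0)f(-1,0)>0$. In that case $f$ can be normalized so that $f(1,0)=2(1-s)$ and $f(-1,0)=2s$ with $s\in(0,1)$.
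\end{proof}

The optimal blinds follow the trajectories of a Hamiltonian system. Define
\begin{equation}\label{eq:H}
H(U,V,p,q):=|p\nabla U+q\nabla V|=\frac{U+V}{2}\,\bigl|p\,(1,U)+q\,(-1,V)\bigr| .
\end{equation}

\begin{definition}[Extremals]
An \emph{extremal} is a solution of
\begin{equation}\label{eq:ode}
\dot U=H_p,\qquad \dot V=-H_q,\qquad \dot p=-H_U,\qquad \dot q=H_V
\end{equation}
with $p,q>0$ and $H=1$. We denote by $\zeta(\sigma)$ the point with coordinates $(U,V)$ at time $\sigma$, and by $e(\sigma)$ the unit vector $p\nabla U+q\nabla V$.
\end{definition}

The function $H$ is constant along every solution of \eqref{eq:ode}. Along an extremal we have $H_p=\nabla U\cdot e$ and $H_q=\nabla V\cdot e$, and by \eqref{eq:grad} both are positive in the open unit disc. There $U$ and $V$ vary in the same sense in the direction $e$ and in opposite senses in the direction $\dot\zeta$. In particular, $e$ is transversal to $\zeta$.

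\subsection{Main results}

We fix a point $z_*=(x_*,y_*)$ and a direction $d$ with the following properties.
\begin{itemize}
\item[(H1)] $y_*>0$ and $|z_*|<1$.
\item[(H2)] There is a unit vector $e_*=p_*\nabla U(z_*)+q_*\nabla V(z_*)$ with $p_*,q_*>0$ such that, at $z_*$, the pair $(\nabla U\cdot d,\nabla V\cdot d)$ is proportional to $(\nabla U\cdot e_*,-\nabla V\cdot e_*)$.
\end{itemize}
For every $z_*$ as in (H1), condition (H2) holds on a nonempty open set of directions. For $z_*=(0,h)$, the choice $p_*=q_*$ gives a vertical $e_*$ and $d=\mathbf e_1$, which is the case \eqref{eq:example}. We call a closed nondegenerate segment \emph{$\ep$-admissible} if it lies in the open disc of radius $\ep$ about $z_*$ and makes an angle smaller than $\ep$ with $d$.

\begin{theorem}[Nonexistence of minimizers]\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. There is $\ep>0$ with the following property. If $\Gamma$ is an $\ep$-admissible segment and $K:=M\cup\Gamma$, then the endpoints of $\Gamma$ are joined by an extremal, defined on an interval $[0,\ell]$, such that $b(K)=2+\ell$. Moreover:
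\begin{itemize}
\item[(i)] Every barrier $B$ for $K$ satisfies $\Hs(B)>b(K)$.
\item[(ii)] There are $c,C>0$, depending on $K$, such that for all $m\ge2$
\[
\frac{c}{m^2}\le b_m(K)-b(K)\le\frac{C}{m^2}.
\]
\item[(iii)] If $B_n$ are barriers for $K$ with $\Hs(B_n)\to b(K)$, then $\mathcal V_{B_n}$ converges weakly* to
\[
\mathcal V_\infty:=\int_{-1}^1\delta_{((x,0),\mathbf e_1)}\,dx+\int_0^\ell\delta_{(\zeta(\sigma),e(\sigma))}\,d\sigma .
\]
\end{itemize}
\end{theorem}

The extremal is constructed in Proposition \ref{prop:gamma}. The value of $b(K)$ results from the next two statements, in which $K$ and $\ell$ are as above.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $k\ge1$, there is a barrier for $K$ that consists of $M$ and $k$ further segments and has length at most $2+\ell+Ck^{-2}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Every barrier for $K$ has length at least $2+\ell$.
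\end{theorem}

We prove the lower bound with a remainder term (Proposition \ref{prop:stability}), from which the other assertions of Theorem \ref{thm:main} follow.

\begin{remark}[Other classes of barriers]
The literature uses finite unions of segments, countable unions of rectifiable curves, closed sets, and arbitrary sets as competitors \cite{DJP,FM,KMOP,PBTW}. By Theorems \ref{thm:main} and \ref{thm:upper}, the infimum for $K$ is the same in all these classes and is attained in none. Exceptional lines play no role, since the proof of (i) applies to every set that meets almost every line meeting $K$.
\end{remark}

\begin{remark}[Bounded number of components]
By (ii), the sequence $b_m(K)$ is not eventually constant. By (i), no existence theorem for general compact sets can dispense with a restriction such as the one in \cite{FM}. Since $e$ is transversal to $\zeta$, the limit in (iii) is not a rectifiable varifold. Thus generalized solutions of the kind suggested in \cite{Bra} are needed already in the plane.
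\end{remark}

\section{Calibrations}\label{sec:calibrations}

In Sections \ref{sec:calibrations}--\ref{sec:lower}, constants depend only on $z_*$ and $d$. We begin with the calibration of $M$. Writing $r=\frac12\tan\theta$, we measure the set of lines through $z$ that miss $M$ by
\[
\alpha(z):=\bigl|\{\theta\in(-\tfrac\pi2,\tfrac\pi2):\ |x+\tfrac12y\tan\theta|>1\}\bigr|\in[0,\pi].
\]
The complementary set of angles is an interval, possibly empty. Hence
\begin{equation}\label{eq:alpha1}
\alpha(z)\ge\frac\pi2-\arctan(2|r|)\qquad\text{if $z\in L_{\xi,r}$ and $|\xi|>1$}.
\end{equation}
If $|x|\le1$, every line through $z$ with $|ry|>2$ misses $M$, so that
\begin{equation}\label{eq:alpha2}
\alpha(z)\ge2\arctan(|y|/4)\qquad\text{if }|x|\le1 .
\end{equation}
By \eqref{eq:alpha1} with $r=0$ and by \eqref{eq:alpha2}, $\alpha$ has a positive lower bound outside each neighborhood of $M$.

\begin{proposition}[Calibration of $M$]\label{prop:M}
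There are a neighborhood $O$ of $z_*$, a constant $c_0>0$, and a function $w\ge0$ on $[-1,1]\times\R$ with $\int w(\xi,r)\,dr=1$ for every $\xi$, such that
\[
I(z,\tau):=\int_{\{r:\ |x+ry|\le1\}}w(x+ry,r)\,|\tau_1+r\tau_2|\,dr
\]
vanishes for $z\in O$ and satisfies
\begin{equation}\label{eq:I}
I(z,\tau)\le1-c_0\bigl(\tau_2^2+\alpha(z)^2\bigr)\qquad\text{for all $z\in\R^2$ and $|\tau|=1$.}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1 (A Crofton weight).} Let $w_0(r):=(1+4r^2)^{-3/2}$, and let $I_0$ be defined as $I$ with $w_0$ in place of $w$. For $r=\frac12\tan\theta$ we have $w_0\,dr=\frac12\cos\theta\,d\theta$. Thus $\int w_0\,dr=1$, and $I_0(z,\tau)$ is the integral of $\frac12|\tau_1\cos\theta+\frac12\tau_2\sin\theta|$ over a set of angles of measure $\pi-\alpha(z)$. It follows that
\begin{equation}\label{eq:I0}
I_0(z,\tau)\le\sqrt{1-\tfrac34\tau_2^2}\;\cos\frac{\alpha(z)}2\le1-2c_0\bigl(\tau_2^2+\alpha(z)^2\bigr)
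\end{equation}
for an absolute constant $c_0>0$.

\emph{Step 2 (Removal of the lines near $z_*$).} Let $\omega\in(0,1)$ and $r_0:=3/y_*$. Let $\chi(\xi,r)$ be the characteristic function of $\{|\xi-x_*-ry_*|<\omega\}$, and let $\chi_\pm(r)$ be that of $\pm[r_0,r_0+1]$. For $\xi\in\R$ and $k=0,1$ define
\[
\beta_k(\xi):=\int r^kw_0(r)\chi(\xi,r)\,dr,\qquad a_\pm:=\frac12\Bigl(\beta_0\pm\frac{\beta_1}{r_0+1/2}\Bigr),
\]
and set
\[
w(\xi,r):=w_0(r)\bigl(1-\chi(\xi,r)\bigr)+a_+(\xi)\chi_+(r)+a_-(\xi)\chi_-(r).
\]
By construction,
\begin{equation}\label{eq:moments}
\int(w-w_0)\,dr=\int r\,(w-w_0)\,dr=0\qquad\text{for every }\xi .
\end{equation}
Let $|\xi|\le1$. Then $\chi(\xi,r)=1$ forces $|r|<r_0$. Hence $0\le a_\pm\le C\omega$ and $w\ge0$, and $w$ vanishes wherever $\chi=1$. If $w(\xi,r)>0$, the distance from $z_*$ to $L_{\xi,r}$ is therefore at least $\max\{\omega,|r|y_*-2\}/\sqrt{1+r^2}$, which has a positive lower bound. So $I$ vanishes near $z_*$.

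\emph{Step 3 (Effect of the modification).} By \eqref{eq:I0}, it suffices to show that
\begin{equation}\label{eq:perturb}
I-I_0\le C\omega\,(\tau_2^2+\alpha^2)
\end{equation}
with $C$ independent of $\omega$, and then to fix $\omega$ small. We always have $I-I_0\le C\omega$, so we may assume that $\tau_2^2+\alpha^2$ is smaller than a constant depending only on $z_*$. We may also assume $\tau_1>0$. By \eqref{eq:alpha1} and \eqref{eq:alpha2}, we then have $|y|\le C\alpha\le y_*/2$ and
\[
|x+ry|\le1,\qquad \tau_1+r\tau_2>0\qquad\text{for all }|r|\le2r_0 .
\]
For $z$ in the rectangle $[-1,1]\times[-y_*/2,y_*/2]$, the function $r\mapsto(w-w_0)(x+ry,r)$ vanishes for $|r|>2r_0$. Consequently,
\[
I-I_0=\tau_1\Theta_0+\tau_2\Theta_1,\qquad\text{where}\quad\Theta_k(x,y):=\int r^k(w-w_0)(x+ry,r)\,dr .
\]
The substitution $r=(x-x_*-\eta)/(y_*-y)$ gives
\[
\int r^kw_0(r)\chi(x+ry,r)\,dr=\frac1{y_*-y}\int_{-\omega}^{\omega}r^kw_0(r)\,d\eta .
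\]
For $y=0$, this formula shows that $a_\pm$ are smooth, with $C^2$ norms of order $\omega$ on bounded intervals. It then shows that $\Theta_0$ and $\Theta_1$ have $C^2$ norms at most $C\omega$ on the rectangle. Both vanish at $y=0$ by \eqref{eq:moments}. Moreover $\partial_y\Theta_0=\partial_x\Theta_1$, because every function of $x+ry$ is annihilated by $\partial_y-r\partial_x$ in the sense of distributions. Hence $\partial_y\Theta_0$ also vanishes at $y=0$. We conclude that $|\Theta_0|\le C\omega y^2$ and $|\Theta_1|\le C\omega|y|$, and \eqref{eq:perturb} follows.
\end{proof}

For the calibration of $\Gamma$ we center the coordinates at $z_*$ and set
\[
u:=U-U(z_*),\qquad v:=V-V(z_*),\qquad \Om_\rho:=\{z:\ y>0,\ |u|<\rho,\ |v|<\rho\}.
\]

\begin{proposition}[Calibration of $\Gamma$]\label{prop:gamma}
There are constants $\rho,\kappa>0$ such that $\Om:=\Om_\rho$ is compactly contained in $O\cap\{y>0,\ |z|<1\}$ and the following holds. For every sufficiently small $\delta>0$ there is $\ep>0$ such that the endpoints of every $\ep$-admissible segment $\Gamma$ are joined by an extremal $\zeta:[0,\ell]\to\Om_\delta$. Moreover, there are smooth functions $P,Q,\gamma$ on $[-\rho,\rho]$, with $C^3$ norms at most $C$ and with $P,Q,-\gamma'\ge c$, such that
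\[
g:=v-\gamma(u),\qquad W:=P(u)\nabla U+Q(v)\nabla V
\]
have the following properties.
\begin{itemize}
\item[(i)] The set $\Om\cap\{g=0\}$ contains $\zeta([0,\ell])$ and lies on the prolongation of this extremal. On it we have $W=e$ and $\nabla V\cdot W=-\gamma'(u)\,\nabla U\cdot W>0$.
\item[(ii)] If $(u_0,v_0)$ and $(u_1,v_1)$ are the coordinates of $\zeta(0)$ and $\zeta(\ell)$, then
\[
\ell=\int_{u_0}^{u_1}P\,du+\int_{v_1}^{v_0}Q\,dv\le C\delta .
\]
\item[(iii)] In $\Om$ we have $|W|\ge1-Cg^2$ and, for every unit vector $\tau$,
\[
P(u)|\nabla U\cdot\tau|+Q(v)|\nabla V\cdot\tau|\le1-c\bigl(g^2+|W\wedge\tau|^2\bigr).
\]
\item[(iv)] $\max P\cdot\sup_\Om|\nabla U|\le1-3\kappa$ and $\max Q\cdot\sup_\Om|\nabla V|\le1-3\kappa$.
\end{itemize}
The constants $c$ and $C$ do not depend on $\delta$ or $\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1 (The weights).} An extremal is determined by the initial data $(\zeta(0),e(0))$. We consider data in a small neighborhood $\mathcal U$ of $(z_*,e_*)$ and solve \eqref{eq:ode} for small positive and negative times. Since $\dot U>0>\dot V$, along the solution we can write
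\[
v=\gamma(u),\qquad p=P(u),\qquad q=Q(v).
\]
These three functions are defined on a fixed interval about $0$ and depend continuously on the data in the $C^3$ norm. By \eqref{eq:ode},
\[
\gamma'=-\frac{H_q}{H_p},\qquad P'=-\frac{H_U}{H_p},\qquad Q'=-\frac{H_V}{H_q}.
\]
The first identity gives the formula in (i). The other two show that $\Phi:=|W|=H(U,V,P(u),Q(v))$, regarded as a function of $(u,v)$, satisfies
\begin{equation}\label{eq:first}
\Phi=1\quad\text{and}\quad\Phi_u=\Phi_v=0\qquad\text{on }\{g=0\}.
\end{equation}
Furthermore $p\dot U-q\dot V=pH_p+qH_q=H=1$ by homogeneity, which gives the identity in (ii).

\emph{Step 2 (The second derivatives).} We claim that $\Phi_{vv}<0$ on $\{g=0\}$. Put
\[
S:=U+V,\qquad\mathbf a:=(1,U),\qquad\mathbf b:=(-1,V),\qquad\mathbf z:=P\mathbf a+Q\mathbf b,\qquad\Psi:=|\mathbf z|-\frac2S ,
\]
so that $\Phi-1=S\Psi/2$ by \eqref{eq:H}. Let $(\mathbf t,\mathbf n)$ be the positively oriented orthonormal basis with $\mathbf t=\mathbf z/|\mathbf z|$. On $\{g=0\}$, equation \eqref{eq:first} gives
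\[
|\mathbf z|=\frac2S,\qquad \mathbf z_u\cdot\mathbf t=\mathbf z_v\cdot\mathbf t=-\frac2{S^2}.
\]
Since $\mathbf a\wedge\mathbf b=S$, we also have there
\[
\mathbf a\cdot\mathbf n=\mathbf t\wedge\mathbf a=-\frac{QS^2}2,\qquad \mathbf b\cdot\mathbf n=\mathbf t\wedge\mathbf b=\frac{PS^2}2 .
\]
From $\mathbf z_u=P'\mathbf a+(0,P)$ and $\mathbf z_v=Q'\mathbf b+(0,Q)$ we get $\mathbf a\wedge\mathbf z_u=P$ and $\mathbf b\wedge\mathbf z_v=-Q$. Expanding these two determinants in the basis $(\mathbf t,\mathbf n)$ yields
\[
(\mathbf a\cdot\mathbf t)(\mathbf z_u\cdot\mathbf n)=P+Q,\qquad(\mathbf b\cdot\mathbf t)(\mathbf z_v\cdot\mathbf n)=-(P+Q).
\]
The factors $\mathbf a\cdot\mathbf t=2H_p/S$ and $\mathbf b\cdot\mathbf t=2H_q/S$ are positive. As $\mathbf z_{uv}=0$, it follows that on $\{g=0\}$
\[
\frac2S\,\Phi_{uv}=\Psi_{uv}=\frac{(\mathbf z_u\cdot\mathbf n)(\mathbf z_v\cdot\mathbf n)}{|\mathbf z|}-\frac4{S^3}<0 .
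\]
Differentiating $\Phi_v(u,\gamma(u))=0$, we obtain $\Phi_{vv}=-\Phi_{uv}/\gamma'<0$, as claimed.

\emph{Step 3 (Choice of $\rho$ and $\kappa$).} By Step 2 and continuity, after shrinking $\mathcal U$ we have $-C\le\Phi_{vv}\le-c$ on a fixed set $\Om_{\rho'}$ for all data in $\mathcal U$. Choose $\rho<\rho'$ and shrink $\mathcal U$ again, so that $|\gamma|<\rho'$ on $[-\rho,\rho]$ and $\Om$ is contained as required in the statement. Taylor's formula in the variable $v$ and \eqref{eq:first} give
\[
1-Cg^2\le|W|\le1-cg^2\qquad\text{in }\Om .
\]
The left-hand side of the displayed inequality in (iii) equals $\max\{|W\cdot\tau|,|W^-\cdot\tau|\}$, where $W^-:=P\nabla U-Q\nabla V$. We have $|W\cdot\tau|^2=|W|^2-|W\wedge\tau|^2$, and by \eqref{eq:grad}
\[
|W^-|^2=|W|^2-4PQ\,\nabla U\cdot\nabla V\le1-c .
\]
This proves (iii). Since $|e_*|=1$ and $\nabla U\cdot\nabla V>0$, we have $p_*|\nabla U(z_*)|<1$ and $q_*|\nabla V(z_*)|<1$. Hence (iv) holds for some $\kappa>0$ if $\rho$ and $\mathcal U$ are small enough.

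\emph{Step 4 (Reaching the second endpoint).} By (H2), the direction $d$ at $z_*$ has slope $k_*:=-(\nabla V\cdot e_*)/(\nabla U\cdot e_*)<0$ in the coordinates $(u,v)$. For small $\ep$, the endpoints of $\Gamma$ therefore have coordinates $(u_0,v_0)$ and $(u_1,v_1)$ with $u_0<u_1$, and $(v_1-v_0)/(u_1-u_0)=k_*+O(\ep)$. Start the extremal at the first endpoint. Then
\[
\frac{\gamma(u_1)-v_0}{u_1-u_0}=-\frac{\nabla V(z_*)\cdot e(0)}{\nabla U(z_*)\cdot e(0)}+O(\ep).
\]
As $e(0)$ turns through a fixed small arc centered at $e_*$, the first term on the right is strictly monotone and passes through $k_*$. For small $\ep$, the intermediate value theorem thus provides data in $\mathcal U$ with $\gamma(u_1)=v_1$. Finally, take $\ep$ so small that both endpoints lie in $\Om_\delta$. The arc between them then lies in $\Om_\delta$ because $\gamma$ is monotone, and $\ell\le C\delta$ by the identity in (ii).
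\end{proof}

In the rest of the paper $\delta\in(0,\rho/4)$ is small, $\ep$ is given by Proposition \ref{prop:gamma}, $\Gamma$ is $\ep$-admissible, and $K=M\cup\Gamma$. We take $\delta$ so small that $|\gamma|<\rho$ on $[-2\delta,2\delta]$.

\section{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Divide $[u_0,u_1]$ into $k$ equal parts by points $u^0<\dots<u^k$, and set $v^j:=\gamma(u^j)$. For $j=1,\dots,k$, let $S_j\subset\Om_\delta$ be the segment from the point with coordinates $(u^{j-1},v^j)$ to the point with coordinates $(u^j,v^{j-1})$. It is the increasing diagonal of the coordinate rectangle $[u^{j-1},u^j]\times[v^j,v^{j-1}]$.

\emph{Step 1 (The set $M\cup S_1\cup\dots\cup S_k$ is a barrier).} Consider a line that meets $\Gamma$ and misses $M$. By Lemma \ref{lem:lines}, in the upper half-plane it is a level set $\{\pi_s=t\}$ of
\begin{equation}\label{eq:pi}
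\pi_s:=(1-s)u+sv
\end{equation}
for some $s\in(0,1)$. The number $t$ lies between the values of $\pi_s$ at the endpoints of $\Gamma$. Hence the line meets $\zeta([0,\ell])$, and therefore one of the $k$ rectangles. On that rectangle, $\pi_s$ takes its minimum and its maximum at the endpoints of the increasing diagonal. So the line meets that diagonal.

\emph{Step 2 (Its length).} Let $\tau$ be the unit tangent of $S_j$ along which $u$ increases. Then
\[
\frac{\nabla V\cdot\tau}{\nabla U\cdot\tau}=\frac{v^{j-1}-v^j}{u^j-u^{j-1}}=-\gamma'(u^j)+O(\delta/k)\qquad\text{on }S_j .
\]
By Proposition \ref{prop:gamma}(i), the angle between $\tau$ and $W$ on $S_j$ is thus $O(\delta/k)$. Also $|g|\le C\delta/k$ there, so Proposition \ref{prop:gamma}(iii) gives $W\cdot\tau\ge1-C\delta^2k^{-2}$. By Proposition \ref{prop:gamma}(ii),
\[
(1-C\delta^2k^{-2})\sum_{j=1}^k\Hs(S_j)\le\sum_{j=1}^k\int_{S_j}W\cdot\tau\,d\Hs=\sum_{j=1}^k\Bigl(\int_{u^{j-1}}^{u^j}P\,du+\int_{v^j}^{v^{j-1}}Q\,dv\Bigr)=\ell ,
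\]
and the assertion follows for small $\delta$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In the space of lines, each short piece of a barrier covers a thin strip. The next lemma concerns a rectangle covered, up to a set $E$, by two families of strips. The function $F$ counts the width of the first family, whose strips are nearly parallel to the $s$-axis, and $G$ counts the width of the second, whose strips are transversal to it. The conclusion is that the second family can replace only a small multiple of its own width.

The first step of the proof is a continuous version of a device from \cite{KMOP}, where overlapping strips are pushed apart. The second uses the observation of Crandall and Tartar \cite{CT} that a map preserving order and integrals is an $L^1$ contraction. The third is an integration by parts of div--curl type \cite{Mur}.

\begin{lemma}[Covering inequality]\label{lem:cover}
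Let $J=[t_0,t_1]$, $\lambda>0$, $F_0\ge0$, and $0\le G_0<T$. Let $F$ and $G$ be Borel functions on $[0,T]\times J$, and let $E$ be a measurable subset of this rectangle. Assume that:
\begin{itemize}
\item[(a)] $0\le F\le F_0$, and $F(s,t)\le F(s',t')$ whenever $t'-t\ge\lambda|s'-s|$;
\item[(b)] $0\le G\le G_0$, $G(\cdot,t)$ is nondecreasing for every $t$, and $\Var G(s,\cdot)\le G_0$ for every $s$;
\item[(c)] at almost every point outside $E$, either $\partial_tF\ge1$ or $\partial_sG\ge1$.
\end{itemize}
Then
\[
|J|\le F_0+\frac{|E|+\lambda G_0T}{T-G_0}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1 (A Lipschitz substitute for $F$).} Define
\[
\widetilde F(s,t):=\inf_{(s',t')\in[0,T]\times J}\bigl\{F(s',t')+(t-t'+\lambda|s-s'|)_+\bigr\}.
\]
Then $0\le\widetilde F\le F$. The function $\widetilde F$ is $\lambda$-Lipschitz in $s$, and it is nondecreasing and $1$-Lipschitz in $t$. We claim that
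\begin{equation}\label{eq:Ftilde}
\partial_t\widetilde F=1\qquad\text{almost everywhere on }\{\partial_tF\ge1\}.
\end{equation}
Take an interior point at which both derivatives exist and $\partial_tF\ge1$. If $\widetilde F=F$ there, then the derivatives agree, because $\widetilde F\le F$. Otherwise $\widetilde F(s,t)<F(s,t-h)$ for all small $h>0$. Every sufficiently good competitor $(s',t')$ in the infimum then has $F(s',t')<F(s,t-h)$, which by (a) forces $t-t'+\lambda|s-s'|>h$. Using the same competitors at $(s,t-h)$, we get $\widetilde F(s,t-h)\le\widetilde F(s,t)-h$. This proves \eqref{eq:Ftilde}.

\emph{Step 2 (A weight that avoids the second family).} For a bounded measurable $f$ on $[0,T]$, let $\mathcal Cf$ be the right derivative of the convex envelope of $s\mapsto\int_0^sf$. The envelope agrees with the primitive at $0$ and $T$, so $\int\mathcal Cf=\int f$.

The map $\mathcal C$ also preserves order. Suppose that $f\le f^*$ but $\mathcal Cf(s)>k>\mathcal Cf^*(s)$ for some $s$ and $k$. Then all minimum points of the primitive of $f-k$ lie in $[0,s]$, and all those of the primitive of $f^*-k$ lie in $(s,T]$. Choosing one of each, $s_1\le s<s_2$, we find $\int_{s_1}^{s_2}(f-k)>0\ge\int_{s_1}^{s_2}(f^*-k)$, a contradiction. For arbitrary $f$ and $f^*$, it follows that
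\[
\int(\mathcal Cf-\mathcal Cf^*)_+\le\int\bigl(\mathcal C\max\{f,f^*\}-\mathcal Cf^*\bigr)=\int(f-f^*)_+ ,
\]
so $\mathcal C$ is a contraction in $L^1$.

Now let $f_t(s):=s-G(s,t)$ and $c_t:=\mathcal Cf_t$. Order preservation gives $s-G_0\le c_t(s)\le s$. On each interval where the envelope lies strictly below the primitive, $c_t$ is constant. At an interior contact point,
\[
c_t(s^-)\ge f_t(s^-)\ge f_t(s)\ge f_t(s^+)\ge c_t(s^+)\ge c_t(s^-),
\]
so $c_t$ is continuous there and equals $f_t$. Since $f_t(s')-f_t(s)\le s'-s$ for $s<s'$, the nondecreasing function $c_t$ is $1$-Lipschitz, and we extend it continuously to $s=T$. At almost every $s$, its derivative is either $0$ or $1-\partial_sG$. Put
\[
k_t:=\min\{(c_t)_+,\,T-G_0\}.
\]
Then $k_t(0)=0$ and $k_t(T)=T-G_0$. We have $0\le k_t'\le1$, with $k_t'=0$ almost everywhere on $\{\partial_sG\ge1\}$, and
\begin{equation}\label{eq:contraction}
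\int_0^T|k_t-k_{t'}|\,ds\le\int_0^T|G(s,t)-G(s,t')|\,ds .
\end{equation}
The envelope is a countable infimum of measurable functions of $(s,t)$, so $k_t'(s)$ is jointly measurable.

\emph{Step 3 (Integration by parts).} By (c), \eqref{eq:Ftilde}, and Step 2,
\begin{equation}\label{eq:below}
\int_J\int_0^T\partial_t\widetilde F\,k_t'\,ds\,dt\ge|J|(T-G_0)-|E| .
\end{equation}
On the other hand, $0\le\int_0^T\widetilde Fk_t'\,ds\le F_0(T-G_0)$ for every $t$. Shifting the variable $t$, we obtain for small $h>0$
\begin{align*}
\int_{t_0}^{t_1-h}\!\!\int_0^T&\bigl(\widetilde F(s,t+h)-\widetilde F(s,t)\bigr)k_t'\,ds\,dt\\
&\le hF_0(T-G_0)+\int_{t_0+h}^{t_1}\int_0^T\widetilde F(s,t)\,(k_{t-h}'-k_t')\,ds\,dt .
\end{align*}
Since $k_{t-h}-k_t$ vanishes at $0$ and $T$, an integration by parts bounds the last inner integral by $\lambda\int_0^T|k_{t-h}-k_t|\,ds$. By \eqref{eq:contraction}, \eqref{eq:var}, and (b), the last double integral is thus at most $\lambda hG_0T$. We divide by $h$, let $h\to0$, and compare with \eqref{eq:below}.
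\end{proof}

Given a barrier $B$ of finite length, with $R$ and $N$ as in (G1), we set
\[
X:=R\cap\overline{\Om_{2\delta}},\qquad Y:=R\cap\Om\setminus\overline{\Om_{2\delta}},\qquad D:=\int_{R\setminus\Om}(\tau_2^2+\alpha^2)\,d\Hs .
\]
The next result contains Theorem \ref{thm:lower}.

\begin{proposition}[Lower bound with remainder]\label{prop:stability}
If $\delta$ is small enough, then every barrier $B$ for $K$ with $\Delta:=\Hs(B)-2-\ell\le\delta$ satisfies
\begin{equation}\label{eq:stability}
\Delta\ge c\Bigl(\Hs(N)+\Hs(Y)+D+\int_X\bigl(g^2+|W\wedge\tau|^2\bigr)\,d\Hs\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
By (G1), the set $R$ meets almost every line that meets $K$.

\emph{Step 1 (The lines that meet $M$).} By (G3), applied to $x+ry$ for each $r$, and by Proposition \ref{prop:M},
\[
2\le\int_\R\int_{-1}^1w(\xi,r)\,\#(R\cap L_{\xi,r})\,d\xi\,dr=\int_RI(z,\tau)\,d\Hs\le\Hs(R\setminus\Om)-c_0D .
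\]
Therefore
\begin{equation}\label{eq:stepM}
\Delta+\ell\ge\Hs(N)+\Hs(X)+\Hs(Y)+c_0D .
\end{equation}
In particular, $\Hs(X)\le C\delta$ and $D\le C\delta$.

\emph{Step 2 (The lines that narrowly miss $M$).} Let $f_1:=1+x-U(z_*)y$ and $f_2:=1-x-V(z_*)y$, and consider the lines
\[
\Lambda_{s,t}:=\{(1-s)f_1+sf_2-ty=0\},\qquad 0<s\le s_0,\quad|t|\le\delta ,
\]
where $s_0\in(0,1/4]$ is a small constant. They miss $M$ by Lemma \ref{lem:lines}, and in the upper half-plane they are the level sets $\{\pi_s=t\}$ of \eqref{eq:pi}. The pair $(s,t)$ is a smooth local coordinate system on the space of lines. We locate the points of $R\setminus X$ on these lines.

First, a point of $Y\cap\Lambda_{s,t}$ belongs to $Y_1:=Y\cap\{|u|<|v|\}$. Indeed, $|v|\le|u|$ would give $\delta\ge|t|\ge(1-2s)|u|\ge|u|/2$, and the point would lie in $\overline{\Om_{2\delta}}$.

Next, for small $s_0$ and $\delta$ the line $\Lambda_{s,t}$ is close to $\{f_1=0\}$, which is neither horizontal nor parallel to $\{f_1=f_2\}$. Hence $\alpha\ge c_1$ on $\Lambda_{s,t}$ for a constant $c_1>0$, by \eqref{eq:alpha1}. Moreover, $\Lambda_{s,t}$ crosses $\{f_1=f_2\}$ at an angle bounded below, at the point with $u=v=t$, whose distance from $\partial\Om$ is bounded below. After decreasing $c_1$, we conclude that every point of $(R\setminus\Om)\cap\Lambda_{s,t}$ belongs to
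\[
Z:=\{z\in R\setminus\Om:\ \alpha(z)\ge c_1,\ |f_1(z)-f_2(z)|\ge c_1\},\qquad\text{and}\qquad\Hs(Z)\le CD .
\]
A point $z\in Z$ lies on $\Lambda_{s,t}$ exactly when $s$ equals
\[
\varsigma_t(z):=\frac{f_1(z)-ty}{f_1(z)-f_2(z)} .
\]
Since $(f_1-f_2)\nabla\varsigma_t=(1-\varsigma_t)\nabla f_1+\varsigma_t\nabla f_2-(0,t)$, there is a constant $C_1$ such that
\begin{equation}\label{eq:varsigma}
|\nabla\varsigma_t|\le C_1\qquad\text{on }Z\cap\{0\le\varsigma_t\le1\}.
\end{equation}

\emph{Step 3 (Application of the covering inequality).} We claim that
\begin{equation}\label{eq:pencil}
\int_{u_0}^{u_1}P\,du\le\int_XP(u)|\nabla U\cdot\tau|\,d\Hs+(1-\kappa)\Hs(Y_1)+C\delta D .
\end{equation}
Put $G_0:=C_1\Hs(Z)$ and choose $T\in(G_0/\kappa,\,G_0/\kappa+\delta]$. By Steps 1 and 2, $T\le C\delta\le s_0$ for small $\delta$. Let $J_T:=[u_0+2\delta T,\,u_1-2\delta T]$. The endpoints of $\Gamma$ lie in $\Om_\delta$, so $\Lambda_{s,t}$ meets $\Gamma$ for all $(s,t)\in(0,T]\times J_T$. By Step 2, almost every such line meets $X\cup Y_1\cup Z$.

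Choose $C_2$ such that $P(\pi_s)|\nabla\pi_s\cdot\tau|\le P(u)|\nabla U\cdot\tau|+C_2s$ on $X$ for $s\in[0,1]$, and define
\[
F(s,t):=\int_{X\cap\{\pi_s\le t\}}\bigl(P(u)|\nabla U\cdot\tau|+C_2T\bigr)\,d\Hs,\qquad G(s,t):=C_1\Hs\bigl(Z\cap\{\varsigma_t\le s\}\bigr).
\]
Since $\Hs(X)\le C\delta$, the function $F$ is bounded by
\[
F_0:=\int_XP(u)|\nabla U\cdot\tau|\,d\Hs+C\delta T .
\]
Since $|u-v|\le4\delta$ on $X$, we have $F(s,t)\le F(s',t')$ whenever $t'-t\ge4\delta|s'-s|$. For fixed $z$, the function $t\mapsto\varsigma_t(z)$ is affine. So for fixed $s$ and $z$ the condition $\varsigma_t(z)\le s$ changes at most once as $t$ increases, and $\Var G(s,\cdot)\le G_0$. By (G3), \eqref{eq:varsigma}, and differentiation of measures, for almost every $(s,t)$
\[
\partial_tF\ge P(t)\,\#(X\cap\Lambda_{s,t}),\qquad\partial_sG\ge\#(Z\cap\Lambda_{s,t}).
\]
Let $E$ be the set of $(s,t)\in(0,T]\times J_T$ for which $\Lambda_{s,t}$ meets $Y_1$. It is a projection of a Borel set, hence measurable. By (G3) and Proposition \ref{prop:gamma}(iv), for small $\delta$
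\[
\iint_EP(t)\,ds\,dt\le\max P\int_0^T\!\!\int_{Y_1}|\nabla\pi_s|\,d\Hs\,ds\le(1-2\kappa)\,T\,\Hs(Y_1).
\]

We replace the variable $t$ by a primitive of $P$. The hypotheses of Lemma \ref{lem:cover} then hold with $\lambda:=4\delta\max P$. Since $T/(T-G_0)\le1/(1-\kappa)$ and $1-2\kappa\le(1-\kappa)^2$, the lemma gives
\[
\int_{J_T}P\,dt\le F_0+(1-\kappa)\Hs(Y_1)+C\delta G_0 .
\]
This inequality is trivial if $J_T$ has empty interior. Its left-hand side is at least $\int_{u_0}^{u_1}P\,du-C\delta T$. Letting $T$ decrease to $G_0/\kappa$ and using $G_0\le CD$, we obtain \eqref{eq:pencil}.

\emph{Step 4 (Conclusion).} Steps 2 and 3 apply equally with the roles of $u$ and $v$ exchanged. With $Y_2:=Y\cap\{|v|<|u|\}$, they give
\[
\int_{v_1}^{v_0}Q\,dv\le\int_XQ(v)|\nabla V\cdot\tau|\,d\Hs+(1-\kappa)\Hs(Y_2)+C\delta D .
\]
We add this to \eqref{eq:pencil}. The sets $Y_1$ and $Y_2$ are disjoint, so Proposition \ref{prop:gamma}(ii) and (iii) yield
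\begin{equation}\label{eq:stepGamma}
\ell\le\Hs(X)-c\int_X\bigl(g^2+|W\wedge\tau|^2\bigr)\,d\Hs+(1-\kappa)\Hs(Y)+C\delta D .
\end{equation}
Subtracting \eqref{eq:stepGamma} from \eqref{eq:stepM} and taking $\delta$ so small that $C\delta\le c_0/2$, we arrive at \eqref{eq:stability}.
\end{proof}

\section{Nonexistence}\label{sec:nonexistence}

We now fix $\delta$ small enough for Sections \ref{sec:upper} and \ref{sec:lower}, and with it $\ep$. From here on, constants may depend on $K$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:upper} and \ref{thm:lower} give $b(K)=2+\ell$.

\emph{Step 1 (Proof of {\rm(i)}).} Suppose that $B$ is a barrier with $\Delta=0$. By \eqref{eq:stability} we have $\Hs(Y)=D=0$, so \eqref{eq:stepGamma} gives $\Hs(X)\ge\ell>0$. Again by \eqref{eq:stability}, $\Hs$-a.e.\ point of $X$ lies on the curve $\{g=0\}$ and has its tangent parallel to $W$. By (G2), this tangent is also tangent to the curve at $\Hs$-a.e.\ such point. This is impossible, because by Proposition \ref{prop:gamma}(i)
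\[
\nabla g\cdot W=\nabla V\cdot W-\gamma'\,\nabla U\cdot W=2\,\nabla V\cdot W>0\qquad\text{on }\Om\cap\{g=0\}.
\]

\emph{Step 2 (Proof of {\rm(ii)}).} The upper estimate is Theorem \ref{thm:upper} with $k=m-1$. For the lower estimate, let $B$ be a barrier with at most $m$ components. We may assume that $\Delta$ is smaller than a constant depending only on $K$. By \eqref{eq:stability}, $\Hs(B\cap\Om\setminus\overline{\Om_{2\delta}})\le C\Delta$, which is then less than the distance from $\overline{\Om_{2\delta}}$ to $\partial\Om$. Hence every component of $B$ that meets $\overline{\Om_{2\delta}}$ is contained in $\Om$. Let $B_0$ be the union of these components.

Extend $\gamma$ to a smooth decreasing diffeomorphism of $\R$, and put $\psi:=u+\gamma^{-1}(v)$. By Proposition \ref{prop:gamma}(i), $\nabla\psi\cdot W=0$ on $\Om\cap\{g=0\}$. Therefore $|\nabla\psi\cdot\tau|\le C(|g|+|W\wedge\tau|)$ on $X$. By (G3), the Cauchy--Schwarz inequality, and \eqref{eq:stability},
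\[
|\psi(B_0)|\le\int_X|\nabla\psi\cdot\tau|\,d\Hs+C\bigl(\Hs(Y)+\Hs(N)\bigr)\le C\sqrt\Delta .
\]
The set $\psi(B_0)$ is a union of at most $m$ disjoint intervals, and $|\psi-2u|\le C|g|$ in $\Om$. Consequently, for $\eta\in(0,1)$, the set
\[
B_\eta:=B\cap\overline{\Om_{2\delta}}\cap\{|g|\le\eta\}
\]
is covered by at most $m$ sets whose diameters add up to at most $C(\sqrt\Delta+m\eta)$.

Fix $r$ so large that $\xi(z):=x+ry$ maps $\Gamma$ onto a nondegenerate interval disjoint from $[-1,1]$. Each line $L_{\xi,r}$ with $\xi$ in this interval meets $B$, and by \eqref{eq:alpha1} it does so at a point where $\alpha\ge c$. By \eqref{eq:stability}, the set $(B\cap\{\alpha\ge c\})\setminus B_\eta$ has length at most $C\Delta/\eta^2$. It follows that
\[
0<|\xi(\Gamma)|\le C\Bigl(\sqrt\Delta+m\eta+\frac{\Delta}{\eta^2}\Bigr).
\]
Choose $\eta=c'/m$ with $c'$ small. Since $\Delta$ is small, the first two terms on the right account for at most half of the left-hand side, and we conclude that $\Delta\ge c/m^2$.

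\emph{Step 3 (Proof of {\rm(iii)}).} Let $\mathcal V$ be the weak* limit of a subsequence of $\mathcal V_{B_n}$. Its mass is at most $2+\ell$, which is the mass of $\mathcal V_\infty$. So it suffices to prove that $\mathcal V\ge\mathcal V_\infty$. By \eqref{eq:stability}, the mass of $\mathcal V_{B_n}$ outside any neighborhood of the compact set
\[
(M\times\{\mathbf e_1\})\cup\{(z,W(z)):\ z\in\overline{\Om_{2\delta}},\ g(z)=0\}
\]
tends to zero. In particular, $\mathcal V$ is concentrated on this set.

Let $\varphi\ge0$ be continuous with compact support in $(-1,1)$, and define $I_\varphi$ as $I$, with $\varphi(\xi)w(\xi,r)$ in place of $w(\xi,r)$. As in Step 1 of the proof of Proposition \ref{prop:stability}, we have $\int\varphi\,d\xi\le\int I_\varphi\,d\mathcal V_{B_n}$. The function $I_\varphi$ is bounded and vanishes for $z\in\Om$. By the formula for $w$ and dominated convergence, it is continuous at each point $((x,0),\mathbf e_1)$, where it equals $\varphi(x)$. Passing to the limit, we find that $\mathcal V\ge\mathcal V_\infty$ over $M$.

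Finally, let $\varphi\ge0$ be continuous with compact support in $(u_0,u_1)$, and let $T\in(0,s_0]$ be so small that $J_T$ contains this support. By (G3), \eqref{eq:varsigma}, and \eqref{eq:stability}, the set of $(s,t)\in(0,T]\times J_T$ for which $\Lambda_{s,t}$ misses the rectifiable part of $B_n\cap\Om$ has measure tending to zero. Hence (G3) gives in the limit
\[
\int\varphi\,dt\le\frac1T\int_0^T\!\!\int_{\Om\times\mathbb P^1}\varphi(\pi_s)\,|\nabla\pi_s\cdot\tau|\,d\mathcal V\,ds .
\]
We let $T\to0$ and change variables on the left by $\dot U=\nabla U\cdot e$. This yields
\[
\int_{\Om\times\mathbb P^1}\varphi(u)\,(\nabla U\cdot W)\,d\mathcal V_\infty\le\int_{\Om\times\mathbb P^1}\varphi(u)\,(\nabla U\cdot W)\,d\mathcal V .
\]
Since $u$ parametrizes the curve $\{g=0\}$ and $\nabla U\cdot W>0$ on it, we have $\mathcal V\ge\mathcal V_\infty$ over $\Om$ as well. Thus $\mathcal V=\mathcal V_\infty$, and the whole sequence converges.
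\end{proof}

\end{document}
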